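# Fractional Dirichlet problems on nonsmooth domains: a short proof by dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels and Grubb identified the Dirichlet domain of an even, strongly elliptic pseudodifferential operator of order $2a$ with $C^\tau$ symbol on a $C^{1+\tau}$ domain. For data in $H^s_q$, $0\le s<\tau-2a$, it is the transmission space $H_q^{a(s+2a)}$. We prove this theorem in full without any calculus of nonsmooth operators. A Hölder amplitude is a sum of dilates of uniformly smooth amplitudes, and $s+2a<\tau$ is the condition for the resulting series to converge. The smooth results that we need are also proved here.

## 1. The theorem

Fix $1<q<\infty$, $0<a<1$ and $\tau>2a$. Write $D=-i\partial$, $x=(x',x_n)$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Hölder norms are global and include the supremum norm. Fix a smooth radial function $0\le\chi\le1$ with $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$.

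**Spaces.** Let $H^s=\langle D\rangle^{-s}L_q(\mathbb R^n)$. For open $G$, let $\overline H^s(G)$ be the space of restrictions to $G$, and $\dot H^s(\overline G)$ the subspace of elements supported in $\overline G$. We omit $G$ when $G=\mathbb R^n_+$. Restriction to $\mathbb R^n_+$ is denoted $r^+$, and extension by zero $e^+$. With $\Xi_\pm^\nu=(\langle D'\rangle\pm iD_n)^\nu$, the transmission spaces of the half-space are
$$X^t=H_q^{a(t)}(\overline{\mathbb R}{}^n_+)=\Xi_+^{-a}e^+\overline H^{t-a},\qquad \|u\|_{X^t}=\|r^+\Xi_+^au\|_{\overline H^{t-a}}\qquad(t\ge a).$$

Let $\Omega$ be bounded and open. A *chart* $(U,\Phi)$ consists of an open set $U$ and a map
$$\Phi(x)=x_*+R\,(x',x_n+\gamma(x')),\qquad R\in O(n),\quad\gamma\in C^{1+\tau}(\mathbb R^{n-1}),$$
such that $U\cap\Omega=U\cap\Phi(\mathbb R^n_+)$. Put $\Phi^*u=u\circ\Phi$. We assume that $\Omega$ is a $C^{1+\tau}$ domain, that is, every boundary point lies in a chart. The set $U=\Omega$, with a suitable translation $\Phi$, is also a chart. We call it the *interior chart*.

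As in [1, Definition 4.3], $H_q^{a(t)}(\overline\Omega)$ consists of the $u\in H^t_{\rm loc}(\Omega)$, extended by zero, with the following property. Each boundary point has a chart and a $\varphi\in C_c^\infty(U)$, equal to $1$ near that point, such that $\Phi^*(\varphi u)\in X^t$. The topology is given by
$$\|\varrho_0u\|_{H^t}+\sum_{i\ge1}\|\Phi_i^*(\varrho_iu)\|_{X^t},\tag{1}$$
where $(\varrho_i)$ is a finite smooth partition of unity on $\overline\Omega$, with $\varrho_0\in C_c^\infty(\Omega)$ and the other $\varrho_i$ compactly supported in charts [2, §2.2].

**Operators.** The class $C^\tau S^m$ consists of the amplitudes $b(x,y,\xi)$, smooth in $\xi$, with
$$\|\partial_\xi^\alpha b(\cdot,\cdot,\xi)\|_{C^\tau(\mathbb R^{2n})}\le C_\alpha\langle\xi\rangle^{m-|\alpha|}\quad\text{for all }\alpha.\tag{2}$$
For $l\in\mathbb N_0$, the class $C^\tau E_l$ consists of the $b\in C^\tau S^{2a-l}$ for which there are functions $b_j$, $j\ge l$, such that:

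- $b_j$ is positively homogeneous of degree $2a-j$ in $\xi\neq0$, and $b_j(x,y,-\xi)=(-1)^jb_j(x,y,\xi)$;
- for every $J\ge l$, the remainder $b-\sum_{l\le j<J}b_j$ satisfies (2) on $|\xi|\ge1$, with $m=2a-J$.

The best constants in these estimates are the seminorms of the classes. By homogeneity, $|\xi|\ge1$ may be replaced by $|\xi|\ge c$ for any $c>0$. The smooth classes, obtained by intersecting over all $\tau$, are denoted $S^m$ and $E_l$. Note that $\partial_{\xi_i}$ raises $l$ by one, and multiplication by $\xi_i$ lowers it by one if $l\ge1$. Set
$$\operatorname{Op}(b)u(x)=\lim_{\varepsilon\to0}\,(2\pi)^{-n}\iint e^{i(x-y)\cdot\xi}\chi(\varepsilon\xi)\,b(x,y,\xi)\,u(y)\,d\xi\,dy.\tag{3}$$
Proposition 5 shows that this limit exists. The even classical symbols of order $2a$ in [1] are the $p(x,\xi)\in C^\tau E_0$ independent of $y$. For these, (3) is the usual operator $p(x,D)$.

**Theorem** (Abels–Grubb [1, Theorem 1.1]). *Let $\Omega$ be a bounded $C^{1+\tau}$ domain, let $P=\operatorname{Op}(p)$ with $p(x,\xi)\in C^\tau E_0$, and let $0\le s<\tau-2a$.*

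1. *The map $u\mapsto(Pu)|_\Omega$ is continuous from $H_q^{a(s+2a)}(\overline\Omega)$ to $\overline H^s(\Omega)$.*
2. *If $P$ is strongly elliptic, that is, $\operatorname{Re}p_0(x,\xi)\ge c|\xi|^{2a}$ with $c>0$, then*
$$\{u\in\dot H^a(\overline\Omega):(Pu)|_\Omega\in\overline H^s(\Omega)\}=H_q^{a(s+2a)}(\overline\Omega).$$

### Previous work

For smooth symbols and domains the theorem is due to Grubb [3], who built on work of Vishik–Eskin [4] and Hörmander. Hölder estimates for $u/\operatorname{dist}(\cdot,\partial\Omega)^a$ were proved by Ros-Oton and Serra [5] for $(-\Delta)^a$ on $C^{1,1}$ domains. Abatangelo and Ros-Oton [6] proved higher-order estimates for translation-invariant operators on $C^{k,\alpha}$ domains. These Hölder results do not identify the Sobolev domain.

The only proof of the full theorem that I know is that of [1]. It has three substantial ingredients:

- oscillatory integrals for amplitudes that are nonsmooth in both variables, their reduction to symbols $p(x,\xi)$, and estimates for the remainders [1, §3 and Appendix], using boundedness theorems of Marschall and Taylor;
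- nonsmooth transmission conditions and Poisson operators [1, §5], using the nonsmooth Boutet de Monvel calculus of [7];
- the smooth Boutet de Monvel calculus in $L_q$, for the model problem.

### What is new

The theorem is theirs; the proof below is new and needs none of these three ingredients. The new step is Proposition 5. It derives the nonsmooth mapping properties, including those on transmission spaces, from the smooth ones by a single dilation argument. The smooth results are given direct proofs in §3, so only the textbook facts in §2 are quoted. The symbol calculus of [1, Theorem 1.2] is neither used nor reproved.

Several ideas are borrowed. Dyadic decomposition of rough coefficients is standard in paradifferential calculus; see [8]. Section 3 uses the factorization method of [4] and the classical recovery of normal regularity from tangential regularity. The change of variables is Kuranishi's trick. The final scheme of rescaling, freezing coefficients and iterating follows [1, §6].

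## 2. Textbook facts

**(F1)** (Marcinkiewicz–Lizorkin [9, Ch. IV].) If $\mu$ is smooth for $\xi\ne0$ and $|\xi^\alpha\partial^\alpha\mu|\le A$ for all $\alpha\in\{0,1\}^n$, then $\mu(D)$ has norm at most $CA$ on $L_q$.

Hence $\Xi_\pm^\nu:H^s\to H^{s-\nu}$ are isomorphisms. By the Paley–Wiener theorem they preserve support in $\{\pm x_n\ge0\}$. So $\Xi_+^\nu$ restricts to an isomorphism $\dot H^s\to\dot H^{s-\nu}$, and $\Xi_-^\nu$ induces an isomorphism $\overline H^s\to\overline H^{s-\nu}$, namely $r^+w\mapsto r^+\Xi_-^\nu w$.

**(F2)** ([10, Ch. 2].) The spaces $H^s$ and $\overline H^s$ form complex interpolation scales. For $s\in\mathbb N_0$ they are the classical Sobolev spaces.

**(F3)** (Smooth calculus on $\mathbb R^n$ [11].) If $b\in S^m$, then $\operatorname{Op}(b):H^t\to H^{t-m}$ is bounded for all $t$. Moreover $\operatorname{Op}(b)=\operatorname{Op}(p)$ with $p(x,\xi)\sim\sum_\alpha\frac1{\alpha!}\partial_\xi^\alpha D_y^\alpha b|_{y=x}$. The operator bounds and remainder estimates are uniform on bounded subsets of $S^m$.

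**(F4)** (Littlewood–Paley decomposition [11].) There are convolution operators $\Delta_\lambda$, $\lambda=1,2,4,\dots$, with Schwartz kernels, such that every $g\in C^\tau$ satisfies $g=\sum_\lambda\Delta_\lambda g$ uniformly, and
$$\|\partial^\beta\Delta_\lambda g\|_\infty\le C_\beta\lambda^{|\beta|-\tau}\|g\|_{C^\tau}.$$

We record some immediate consequences. Here and below, a norm is infinite if its argument is not in the space. We have $X^a=\dot H^a$. The $X^t$ form an interpolation scale, and $D_i:X^{t+1}\to X^t$ is bounded for $i<n$. Since $\langle D\rangle^{2a}=\Xi_-^a\Xi_+^a$,
$$\|u\|_{X^t}\asymp\|r^+\langle D\rangle^{2a}u\|_{\overline H^{t-2a}}\qquad(u\in X^a,\ t\ge a).\tag{4}$$
Using $\Xi_-^s$ to reduce to $s=0$, we also have
$$\|f\|_{\overline H^{s+l}}\asymp\sum_{|\beta|\le l}\|D^\beta f\|_{\overline H^s}.\tag{5}$$
Finally, for any chart, $\Phi^*$ is an automorphism of $H^s$ for $|s|\le\lfloor\tau\rfloor+1$. This follows from the chain rule, interpolation and duality, since $|\det\Phi'|=1$.

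## 3. Smooth operators on the half-space

Evenness enters through the following lemma.

**Lemma 1.** *Every $p(x,\xi)\in E_0$ can be written as*
$$p=p_0(x,e_n)\langle\xi\rangle^{2a}+g_0+\sum_{i=1}^{n-1}g_i\,\xi_i,\tag{6}$$
*where the $g_i(x,\xi)\in E_1$ depend linearly and continuously on $p$.*

*Proof.* The function $h=p_0(x,\xi)-p_0(x,e_n)|\xi|^{2a}$ is even and homogeneous, so it vanishes on both halves of the $\xi_n$-axis. Choose $\omega(\xi)$ smooth on $\xi\neq0$, even and homogeneous of degree $0$, with $\omega=1$ for $|\xi'|\le|\xi_n|$ and $\omega=0$ for $|\xi'|\ge2|\xi_n|$. Then $h=\sum_{i<n}h_i\xi_i$, where
$$h_i=\omega\int_0^1(\partial_{\xi_i}h)(x,\theta\xi',\xi_n)\,d\theta+(1-\omega)\frac{\xi_i}{|\xi'|^2}\,h$$
is odd and homogeneous of degree $2a-1$. Put $g_i=(1-\chi)h_i$ for $1\le i<n$, and define $g_0$ by (6). Then $g_0\in E_0$ has zero leading term, so $g_0\in E_1$. ∎

**Lemma 2.** *For $b\in E_l$ and $t\ge a$, the operator $r^+\operatorname{Op}(b):X^t\to\overline H^{t-2a+l}$ is bounded, uniformly for $b$ in bounded subsets of $E_l$.*

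*Proof.* The expansion in (F3) preserves $E_l$, so we may take $b=p(x,\xi)$. By interpolation it suffices to treat $t=a,a+1,\dots$, and we use induction. The case $t=a$ is (F3).

Assume the claim for $t$, and let $u\in X^{t+1}$. If $l=0$, then (6) gives
$$\operatorname{Op}(p)u=p_0(x,e_n)\langle D\rangle^{2a}u+\operatorname{Op}(g_0)u+\sum_{i=1}^{n-1}\operatorname{Op}(g_i)D_iu.\tag{7}$$
Each term restricts to $\overline H^{t+1-2a}$, with the required bound. For the first term this is (4). For the others it is the induction hypothesis with $l=1$, since $u,D_iu\in X^t$.

If $l>0$ and $|\beta|\le l$, then $D^\beta\operatorname{Op}(p)$ has symbol $(\xi+D_x)^\beta p\in E_0$. Now apply the case $l=0$ and (5). ∎

**Lemma 3.** *Let $p(\xi)\in E_0$ satisfy $\operatorname{Re}p\ge c\langle\xi\rangle^{2a}$ with $c>0$. Then $r^+p(D):X^t\to\overline H^{t-2a}$ is an isomorphism for every $t\ge a$.*

*Proof.* *The case $t=a$.* Call a function of $\xi$ *admissible* if it has the form $\phi_0+\sum_{i=1}^{n-1}\xi_i\phi_i$ with all $\phi_i\in S^{-1}$. The operators $\xi_j\partial_{\xi_j}$ preserve admissibility. An admissible $\phi$ satisfies
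$$\|\phi(\xi',\cdot)\|_{L_2(\mathbb R)}\le C\langle\xi'\rangle^{1/2},\qquad\|\partial_{\xi_n}\phi(\xi',\cdot)\|_{L_2(\mathbb R)}\le C\langle\xi'\rangle^{-1/2}.$$

Put $\mu=p\langle\xi\rangle^{-2a}$ and $\kappa=p_0(e_n)$. Both take values in a compact subset of the open right half-plane, where $G(z)=(\log z-\log\kappa)/(z-\kappa)$ is holomorphic. Thus $G(\mu)\in S^0$. By (6), $\mu-\kappa$ is admissible, and hence so is
$$\psi=\log\mu-\log\kappa=(\mu-\kappa)G(\mu).$$

Let $\Pi_\pm$ be the orthogonal projections of $L_2(\mathbb R_{\xi_n})$ onto the Fourier transforms of functions supported in $\{\pm x_n\ge0\}$. Put $\psi_\pm=\Pi_\pm\psi$. The projections commute with translations and positive dilations of $\xi_n$, and $\xi'$ is a parameter. On admissible functions they therefore commute with all $\partial_{\xi_j}$ and $\xi_j\partial_{\xi_j}$. In particular $\psi_\pm$ are smooth.

For $\alpha\in\{0,1\}^n$, the function $\phi=\xi^\alpha\partial^\alpha\psi$ is admissible. The inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ on $\mathbb R$ gives
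$$|\xi^\alpha\partial^\alpha\psi_\pm|^2=|\Pi_\pm\phi|^2\le\|\phi(\xi',\cdot)\|_2\,\|\partial_{\xi_n}\phi(\xi',\cdot)\|_2\le C.$$
By (F1), $\psi_\pm(D)$ are bounded on $L_q$. By construction they preserve support in $\{\pm x_n\ge0\}$. By the power series, so do their exponentials and the inverses of these. Now
$$p(D)=\kappa\,\big(\Xi_-^ae^{\psi_-(D)}\big)\big(e^{\psi_+(D)}\Xi_+^a\big).$$
The right factor is an isomorphism from $X^a$ onto $e^+\overline H^0$. The left factor induces an isomorphism from $\overline H^0$ onto $\overline H^{-a}$. This proves the case $t=a$.

*From $t$ to $t+1$.* Let $f\in\overline H^{t+1-2a}$, and let $u\in X^t$ solve $r^+p(D)u=f$. Tangential difference quotients of $f$ converge in $\overline H^{t-2a}$, and the solution operator commutes with tangential translations. Hence $D_iu\in X^t$ for $i<n$. By (7) and Lemma 2, $\kappa\,r^+\langle D\rangle^{2a}u\in\overline H^{t+1-2a}$. So $u\in X^{t+1}$ by (4).

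The operator is thus a bounded bijection for $t=a,a+1,\dots$. Interpolating its inverse gives the remaining $t$. ∎

Let $T_\lambda u(x)=\lambda^{n/q}u(\lambda x)$ for $\lambda>0$. This is an isometry of $L_q$, and a change of variables in (3) gives
$$T_\lambda^{-1}\operatorname{Op}(b)\,T_\lambda=\operatorname{Op}\big(b(x/\lambda,y/\lambda,\lambda\xi)\big).\tag{8}$$

**Lemma 4.** *On $H^t$ and $\overline H^t$, $t\in\mathbb R$, the norm of $T_\lambda$ is at most $C\max(1,\lambda^t)$. On $X^t$, $t\geq a$, every $T_\lambda$ is bounded, and the bound is uniform for $\lambda\le1$.*

*Proof.* For the first claim, apply (F1) to $\langle\lambda\xi\rangle^t\langle\xi\rangle^{-t}$.

Next let $p=\chi+(1-\chi)|\xi|^{2a}$. By (F1), $p(D)-|D|^{2a}$ maps $L_q$ boundedly into every $H^s$. Lemma 3 therefore gives
$$\|u\|_{X^t}\asymp\|u\|_{L_q}+\|r^+|D|^{2a}u\|_{\overline H^{t-2a}}\qquad(u\in X^a).$$
Since $T_\lambda$ preserves $X^a=\dot H^a$ and $|D|^{2a}T_\lambda=\lambda^{2a}T_\lambda|D|^{2a}$, its norm on $X^t$ is at most $C\max(1,\lambda^{2a},\lambda^t)$. ∎

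The comparison of $p(D)$ with $|D|^{2a}$ also shows that the Theorem applies to $(-\Delta)^a$.

## 4. Hölder amplitudes are sums of dilated smooth ones

**Proposition 5.** *Let $0<m<\tau$. For $b\in C^\tau S^m$, the limit (3) exists in the operator norm of $L_q\to H^{-\tau}$. Moreover, let $l\in\mathbb N_0$ and*
$$t\ge0,\qquad s\le t-m+l,\qquad s<\tau-m.$$

*(a) If $b\in C^\tau S^{m-l}$, then $\operatorname{Op}(b):H^t\to H^s$ is bounded.*

*(b) If $m=2a$, $t\ge a$ and $b\in C^\tau E_l$, then $r^+\operatorname{Op}(b):X^t\to\overline H^s$ is bounded.*

*In both cases the operator depends continuously on $b$, in operator norm.*

*Proof.* Let $b$ range over a bounded subset of its class. All constants below are uniform in $b$, which gives the continuity. Apply (F4) in the variables $(x,y)$, and set
$$c_\lambda(x,y,\xi)=\lambda^{\tau-m}(\Delta_\lambda b)(x/\lambda,y/\lambda,\lambda\xi),\qquad\lambda=1,2,4,\dots$$
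By (8) and (F4),
$$\operatorname{Op}(\Delta_\lambda b)=\lambda^{m-\tau}\,T_\lambda\operatorname{Op}(c_\lambda)\,T_\lambda^{-1},\tag{9}$$
$$|\partial_{x,y}^\beta\partial_\xi^\alpha c_\lambda|\le C_{\alpha\beta}\,\lambda^{-l}(\lambda^{-1}+|\xi|)^{m-l-|\alpha|}\le C_{\alpha\beta}(\lambda^{-1}+|\xi|)^{m-|\alpha|}.\tag{10}$$

*High frequencies.* By (10), the amplitudes $(1-\chi(\xi))c_\lambda$ form a bounded set in $S^{m-l}$. In case (b) they form a bounded set in $E_l$. Indeed, the linear map $b\mapsto c_\lambda$ preserves homogeneity and parity in $\xi$. Applied to the $J$-th remainder of $b$, it gives (10) on $|\xi|\ge1$ with $J$ in place of $l$.

By (F3) in case (a), and by Lemma 2 in case (b), the corresponding operators are bounded between the stated spaces, uniformly in $\lambda$.

*Low frequencies.* Let $K_\lambda(x,y)$ be the kernel of $\operatorname{Op}(\chi(\xi)c_\lambda)$. Integration by parts in $\xi$ and (10) give
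$$|(x-y)^\alpha\partial_x^\beta K_\lambda|\le C\int_{|\xi|\le2}(\lambda^{-1}+|\xi|)^{m-|\alpha|}\,d\xi.$$
Since $m>0$, the right side is $O(1)$ for $|\alpha|\le n$, and $O(\lambda)$ for $|\alpha|=n+1$. With $z=x-y$, it follows that
$$|\partial_x^\beta K_\lambda|\le C_\beta\min\big(\langle z\rangle^{-n},\ \lambda\langle z\rangle^{-n-1}\big).$$
The integral of this bound over $z$ is $O(1+\log\lambda)$. By Young's inequality, $\operatorname{Op}(\chi c_\lambda):L_q\to H^N$ has norm $O(1+\log\lambda)$ for every $N$. Both $H^t$ and $X^t$ embed in $L_q$.

*Summation.* By Lemma 4, $T_\lambda^{-1}$ is uniformly bounded on the source space, and $T_\lambda$ has norm $O(\lambda^{\max(s,0)})$ on the target space. So (9), followed by $r^+$ in case (b), has norm at most
$$C\,(1+\log\lambda)\,\lambda^{\,m+\max(s,0)-\tau}.$$
The exponent is negative, so these bounds are summable over dyadic $\lambda$. This proves (a) and (b) for the operator $\Sigma(b)=\sum_\lambda\operatorname{Op}(\Delta_\lambda b)$.

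It remains to identify $\Sigma(b)$ with (3). If $b$ has compact support in $\xi$, the two agree on Schwartz functions because $\sum\Delta_\lambda b=b$ uniformly. They then agree on $L_q$ by continuity, since the kernel in (3) is $O(\langle x-y\rangle^{-n-1})$.

For general $b\in C^\tau S^m$, choose $m<m'<\tau$. Then $\chi(\varepsilon\xi)b\to b$ in $C^\tau S^{m'}$. By (a) for $\Sigma$, with order $m'$, we get $\operatorname{Op}(\chi(\varepsilon\xi)b)\to\Sigma(b)$ in the operator norm of $L_q\to H^{-m'}\subset H^{-\tau}$. ∎

Since amplitudes never have to be reduced to symbols, commutators and coordinate changes are given by exact formulas.

**Lemma 6.** *Let $B=\operatorname{Op}(b)$ with $b\in C^\tau E_l$.*

*(i) If $\varphi\in C_b^\infty$, then $[\varphi,B]=\operatorname{Op}(b')$ for some $b'\in C^\tau E_{l+1}$.*

*(ii) Let $\zeta\in C_c^\infty$ equal $1$ near a compact set $K$, and let $s<\tau-2a$. Then $\|(1-\zeta)Bv\|_{H^s}\le C\|v\|_{L_q}$ for all $v$ supported in $K$.*

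*(iii) For a chart map $\Phi$, we have $\Phi^*B=\operatorname{Op}(b^\Phi)\Phi^*$ on $L_q$, where*
$$b^\Phi=b\big(\Phi(x),\Phi(y),M(x,y)^{-T}\xi\big)\in C^\tau E_l,\qquad M(x,y)=\int_0^1\Phi'(y+\theta(x-y))\,d\theta.$$

*Proof.* For (i), take
$$b'=i\int_0^1\nabla\varphi(y+\theta(x-y))\,d\theta\cdot\nabla_\xi b\ \in C^\tau E_{l+1}.$$

In (iii), $M^{-T}\xi=R(\xi'-\xi_ng,\xi_n)$ with $g=\int_0^1\nabla\gamma(y'+\theta(x'-y'))\,d\theta\in C^\tau$. Thus $|\det M|=1$ and $|M^{-T}\xi|\asymp|\xi|$. A derivative or difference in $(x,y)$ that falls on $M^{-T}\xi$ produces one factor $O(|\xi|)$ and one $\xi$-derivative of $b$, so it preserves the order. Also $\Phi$ is Lipschitz and $\Phi'\in C^\tau$. By the chain rule, $b\mapsto b^\Phi$ is therefore continuous on every $C^\tau S^m$. It preserves homogeneity, parity and the remainder estimates, so it preserves $C^\tau E_l$.

Suppose first that $b$ has compact support in $\xi$. Then the identity in (i) is an integration by parts in $\xi$. The identity in (iii) is a change of variables, because $(\Phi(x)-\Phi(y))\cdot\eta=(x-y)\cdot M^T\eta$. For general $b$, apply these identities to $\chi(\varepsilon\xi)b$, which tends to $b$ in $C^\tau S^m$ for $2a<m<\tau$, and use Proposition 5(a).

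For (ii), choose $\varphi\in C_b^\infty$ with $\varphi=0$ on $K$ and $\varphi=1$ on $\operatorname{supp}(1-\zeta)$. Put $B_0=B$ and $B_{N+1}=[\varphi,B_N]$. Then $(1-\zeta)Bv=(1-\zeta)B_Nv$ for every $N$. By (i) and Proposition 5(a), $B_N:L_q\to H^s$ is bounded for large $N$. ∎

## 5. Freezing the coefficients

**Lemma 7.** *Let $b\in C^\tau E_0$, $a\le t<\tau$ and $x_0\in\mathbb R^n$. Assume $\operatorname{Re}b_0(x_0,x_0,\xi)>0$ for $\xi\ne0$. Then $x_0$ has a neighbourhood $V$ such that*
$$v\in X^a,\quad\operatorname{supp}v\subset V,\quad r^+\operatorname{Op}(b)v\in\overline H^{t-2a}\quad\Longrightarrow\quad v\in X^t.$$

*Proof.* Put $h(\xi)=b_0(x_0,x_0,\xi)$ and $p=\chi+(1-\chi)h$. Lemma 3 applies to $p$. For $\lambda\ge1$, let $\eta(x)=\chi(x-\lambda x_0)$ and
$$b^\lambda=\lambda^{-2a}b(x/\lambda,y/\lambda,\lambda\xi),\qquad d^\lambda=\eta(x)\eta(y)(1-\chi(\xi))(b^\lambda-h).$$

We claim that $d^\lambda\to0$ in $C^\tau E_0$ as $\lambda\to\infty$. Write
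$$b^\lambda-h=\big[b_0(x/\lambda,y/\lambda,\xi)-b_0(x_0,x_0,\xi)\big]+\lambda^{-2a}(b-b_0)(x/\lambda,y/\lambda,\lambda\xi).$$
The second term contributes $O(\lambda^{-1})$ to each seminorm, because it has lower order. The first contributes $O(\lambda^{-\min(\tau,1)})$. Indeed, for $g\in C^\tau(\mathbb R^{2n})$, the function $g(Z/\lambda)-g(Z_0)$ has $C^\tau$ norm at most $C\lambda^{-\min(\tau,1)}\|g\|_{C^\tau}$ on $|Z-\lambda Z_0|\le4$. This proves the claim.

Set $A=p(D)+\operatorname{Op}(d^\lambda)$. By Lemma 3 and Proposition 5(b), we can fix $\lambda$ so large that both
$$r^+A:X^a\to\overline H^{-a}\qquad\text{and}\qquad r^+A:X^t\to\overline H^{t-2a}\tag{11}$$
are isomorphisms. Let $V$ be the ball of radius $1/(2\lambda)$ about $x_0$.

Given $v$ as in the statement, put $w=T_\lambda^{-1}v\in X^a$. Then $\eta=1$ near $\operatorname{supp}w$. Since $(1-\chi)(b^\lambda-h)=b^\lambda-p+\chi(1-b^\lambda)$,
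$$Aw=\eta\operatorname{Op}(b^\lambda)w+(1-\eta)\,p(D)w+\eta\operatorname{Op}\big(\chi(\xi)(1-b^\lambda)\big)w.$$
All three terms restrict to $\overline H^{t-2a}$: the first by the hypothesis and (8), the second by Lemma 6(ii), and the third by Proposition 5(a) with $l$ large.

The second map in (11) is surjective and the first is injective, so $w\in X^t$. By Lemma 4, $v\in X^t$. ∎

## 6. Proof of the Theorem

An *atlas* is a finite family of charts $(U_i,\Phi_i)$, together with $\varrho_i\in C_c^\infty(U_i)$ such that $\sum\varrho_i=1$ on $\overline\Omega$. For $u$ vanishing outside $\Omega$, put
$$N_t(u)=\sum_i\|\Phi_i^*(\varrho_iu)\|_{X^t}.$$
Call $u$ *$t$-regular* if $\Phi^*(\varphi u)\in X^t$ for every chart $(U,\Phi)$ and every $\varphi\in C_c^\infty(U)$.

**Step 1: the forward estimate.** Let $B=\operatorname{Op}(b)$ with $b\in C^\tau E_l$, and let $-a\le\sigma<\tau-2a$. For $v\in L_q$ supported in a fixed compact subset $K$ of a chart $(U,\Phi)$, we claim that
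$$\|(Bv)|_\Omega\|_{\overline H^\sigma(\Omega)}+\|v\|_{L_q}\asymp\|r^+\operatorname{Op}(b^\Phi)\Phi^*v\|_{\overline H^\sigma}+\|v\|_{L_q}.\tag{12}$$
To see this, choose $\zeta\in C_c^\infty(U)$ equal to $1$ near $K$. If $F\in H^\sigma$ agrees with $Bv$ on one of the sets $\Omega$ and $\Phi(\mathbb R^n_+)$, then $\zeta F+(1-\zeta)Bv$ agrees with $Bv$ on the other. So (12) follows from Lemma 6(ii) and (iii), since $\Phi^*$ is an automorphism of $H^\sigma$.

Apply (12) and Proposition 5(b) to each $v=\varrho_iu$, and sum. For any atlas, we obtain
$$\|(Bu)|_\Omega\|_{\overline H^\sigma(\Omega)}\le CN_t(u)\qquad\text{if }t\ge a\text{ and }\sigma\le t-2a+l.\tag{13}$$

**Step 2: regularity.** Let $P$ be strongly elliptic, $u\in\dot H^a(\overline\Omega)$ and $(Pu)|_\Omega\in\overline H^s(\Omega)$. We show that $u$ is $(s+2a)$-regular.

It is $a$-regular, because $X^a=\dot H^a$. Suppose that it is $t$-regular, and put $t'=\min(t+1,s+2a)$. For any chart and any $\varphi\in C_c^\infty(U)$,
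$$P(\varphi u)=\varphi Pu-[\varphi,P]u.$$
By Lemma 6(i) and (13) with $l=1$, this restricts to $\overline H^{t'-2a}(\Omega)$. By (12),
$$r^+\operatorname{Op}(p^\Phi)\Phi^*(\varphi u)\in\overline H^{t'-2a}.$$
On the diagonal, the leading term of $p^\Phi$ is $p_0(\Phi(x),\Phi'(x)^{-T}\xi)$, which has positive real part. By Lemma 7, every point of $U$ has a neighbourhood such that $\Phi^*(\varphi u)\in X^{t'}$ for all $\varphi$ supported there. A partition of unity gives the same for all $\varphi\in C_c^\infty(U)$.

So $u$ is $t'$-regular. After finitely many steps we reach $s+2a$.

**Step 3: comparison with the definition of $H_q^{a(t)}(\overline\Omega)$.** Let $t=s+2a<\tau$. We need two consequences of (4).

First, multiplication by $g\in C^{1+\tau}$ preserves $X^t$. Indeed, if $v\in X^t$, then $gv\in\dot H^a$, and $\langle D\rangle^{2a}(gv)=\operatorname{Op}(g(y)\langle\xi\rangle^{2a})v$ restricts to $\overline H^s$ by Proposition 5(b).

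Second, $\|v\|_{X^t}\asymp\|v\|_{H^t}$ for $v$ supported in a fixed compact subset $K$ of the open half-space. One inequality is immediate from (4). For the other, take $\zeta\in C_c^\infty(\mathbb R^n_+)$ equal to $1$ near $K$. Then $\zeta\langle D\rangle^{2a}v$ is controlled in $H^s$ by (4), and $(1-\zeta)\langle D\rangle^{2a}v$ by Lemma 6(ii).

By the second fact, (1) is equivalent to $N_t$ for the atlas that uses the interior chart for $\varrho_0$. It also follows that every $t$-regular function lies in $H^t_{\rm loc}(\Omega)$, and hence in $H_q^{a(t)}(\overline\Omega)$.

Conversely, let $u\in H_q^{a(t)}(\overline\Omega)$. Choose finitely many of the cutoffs $\varphi_i$ from the definition so that the interiors of the sets $\{\varphi_i=1\}$ cover $\partial\Omega$. Take an atlas subordinate to these interiors and to $\Omega$. For $i\ge1$,
$$\Phi_i^*(\varrho_iu)=(\varrho_i\circ\Phi_i)\,\Phi_i^*(\varphi_iu),$$
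so the two facts give $N_t(u)<\infty$. Hence $u\in\dot H^a(\overline\Omega)$, and $(\langle D\rangle^{2a}u)|_\Omega\in\overline H^s(\Omega)$ by (13). By Step 2, applied to $\langle D\rangle^{2a}$, the function $u$ is $t$-regular.

Thus $H_q^{a(s+2a)}(\overline\Omega)$ is exactly the space of $(s+2a)$-regular functions. In particular, it does not depend on the choice of charts or cutoffs, and it is contained in $\dot H^a(\overline\Omega)$. Part 1 of the Theorem is now (13) with $l=0$ and $\sigma=s$. Part 2 follows from part 1 and Step 2. ∎
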